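\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bfR}{\mathbf R}
\newcommand{\qch}{\chi_q}
\newcommand{\tp}[1]{\langle #1\rangle}

\begin{document}
\title[Positive solutions of the $T$-system]
{Positive solutions of the $T$-system and positive characters of
quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive real solutions of the $T$-system of an
arbitrary untwisted quantum affine algebra. Each is the value of the
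$q$--characters of Kirillov-Reshetikhin modules at a unique point
satisfying one divergence condition per node of the unfolded Dynkin
diagram. This determines all characters of the Grothendieck ring that
are nonnegative on simple modules. We also identify the set of all
positive points giving the same solution with a space of
factorizations in Lusztig's totally nonnegative monoid.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $q$ a nonzero complex
number of infinite order. Let $\cC$ be the Hernandez-Leclerc category
of finite dimensional representations of the quantum loop algebra of
$\g$ with integral spectral parameters, often denoted $\cC_\Z$ or
$\cC^0_\g$. It is closed under tensor products and duals. Its
Grothendieck ring $\bfR$ is the polynomial ring on the classes of its
fundamental modules \cite{FR}.

To treat all types at once we use the labeling of \cite[\S6]{KKOP}.
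Let $I$ be the set of nodes of the unfolded Dynkin diagram. This is
the diagram of $\g$ in type $ADE$, and it is $A_{2n-1}$, $D_{n+1}$,
$E_6$, $D_4$ in type $B_n$, $C_n$, $F_4$, $G_2$ respectively. We write
$i\sim j$ for adjacent nodes, and $N$ for the length of the longest
element $w_0$ of its Weyl group. An admissible sequence enumerates the
fundamental modules of $\cC$ by $k\in\Z$ and assigns a node $i_k\in I$
to each, so that
\begin{equation}\label{eq:word}
   s_{i_{k+1}}s_{i_{k+2}}\cdots s_{i_{k+N}}=w_0\qquad(k\in\Z).
\end{equation}
Let $k^+$ be the least integer greater than $k$ with $i_{k^+}=i_k$,
and let $k\mapsto k^-$ be the inverse map. Let $Y_k$ be the highest
monomial of the $k$th fundamental module. The $q$--character is a ring
homomorphism $\qch\colon\bfR\to\Z[Y_k^{\pm1}]_{k\in\Z}$, and the
analogs of simple roots are
\begin{equation*}
   A_k=Y_kY_{k^+}\prod_{k<l<k^+,\ i_l\sim i_k}Y_l^{-1}.
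\end{equation*}

For $j\in I$ and $a\le b+1$, the Kirillov-Reshetikhin module
$W_j[a,b]$ is the simple module with highest monomial
\[
   m_j[a,b]=\prod_{a\le k\le b,\ i_k=j}Y_k .
\]
Nakajima \cite{Na} (type $ADE$) and Hernandez \cite{He} (all types)
proved that the classes of these modules satisfy the $T$-system. In
the present labeling it reads (see \cite[\S\S4,6]{KKOP})
\begin{equation}\label{eq:T}
   T_i[a,b-1]\,T_i[a+1,b]
   =T_i[a,b]\,T_i[a+1,b-1]+\prod_{j\sim i}T_j[a,b]
\end{equation}
for $a<b$ with $i_a=i_b=i$. It is always understood that $T_j[a,b]$
depends only on the set $\{k\in[a,b]\mid i_k=j\}$, and equals $1$ when
this set is empty.

A {\it positive solution\/} is a solution of \eqref{eq:T} in positive
real numbers. A {\it positive point\/} is an element
$Y=(Y_k)\in\R_{>0}^\Z$. Evaluating $\qch(W_j[a,b])$ at a positive
point gives a positive solution. We call a positive point {\it
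dominant\/} if
\begin{equation}\label{eq:dom}
   A_k+A_kA_{k^+}+A_kA_{k^+}A_{k^{++}}+\cdots=\infty
   \qquad\text{for all $k$}.
\end{equation}
This amounts to one condition for each node of $I$. Our first result
is the following.

\begin{Theorem}\label{thm:main}
Let $T$ be a positive solution.

\textup{(1)} The limits
\begin{equation}\label{eq:y}
   y_a=\lim_{b\to\infty}\frac{T_{i_a}[a,b]}{T_{i_a}[a+1,b]}
   \qquad(a\in\Z)
\end{equation}
exist and are positive, and $T_j[a,b]=\qch(W_j[a,b])(y)$ for all
$j,a,b$.

\textup{(2)} Let $Y$ be any positive point at which the
$q$--characters take the values $T$. Then $Y_k\le y_k$ for all $k$,
and $Y=y$ if and only if $Y$ is dominant.

Consequently, evaluation of $q$--characters is a bijection from
dominant points onto positive solutions.
\end{Theorem}

No growth, periodicity or convergence hypothesis is imposed on $T$.
As a consequence we obtain a counterpart for $\bfR$ of Thoma's
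classification \cite{Th} of the specializations of symmetric functions
that are nonnegative on Schur functions.

\begin{Corollary}\label{cor:Thoma}
For a ring homomorphism $\varphi\colon\bfR\to\R$ the following are
equivalent.

\textup{(a)} $\varphi(L)\ge0$ for every simple module $L$.

\textup{(b)} $\varphi(W)>0$ for every Kirillov-Reshetikhin module $W$.

\textup{(c)} $\varphi$ is the evaluation of $\qch$ at a dominant
point.

The point in \textup{(c)} is unique.
\end{Corollary}

Ordinary characters take equal values along Weyl group orbits. For
$q$--characters the set $\cY(T)$ of positive points giving a fixed
solution $T$ can be a continuum, and our second result determines it.
Let $G$ be the split simply connected real group of the unfolded
diagram, and let $U^-_{\ge0}\subset G$ be the monoid of totally
nonnegative lower unipotent elements \cite{Lu2}. We give $\cY(T)$ the
topology of coordinatewise convergence.

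\begin{Theorem}\label{thm:fiber}
\textup{(1)} To each positive solution $T$ one can attach an element
$p\in U^-_{\ge0}$ and a homeomorphism
\[
   \cY(T)\cong
   \{(p_1,p_2)\in U^-_{\ge0}\times U^-_{\ge0}\mid p_1p_2=p\}.
\]
In particular $\cY(T)$ is compact, of dimension at most $N$. Every
$p\in U^-_{\ge0}$ arises from some $T$.

\textup{(2)} The set $\cY(T)$ is a single point if and only if the
dominant point $y$ also satisfies
\begin{equation}\label{eq:back}
   A_{k}^{-1}+A_{k}^{-1}A_{k^{-}}^{-1}
   +A_{k}^{-1}A_{k^{-}}^{-1}A_{k^{--}}^{-1}+\cdots=\infty
   \qquad\text{for all $k$}.
\end{equation}
\end{Theorem}

Nakajima \cite[\S1]{Na} asked for a characterization of the solution
of the $T$-system along the lines of what is known for the $Q$-system
\cite{HKOTY,KNT}. Those results single out one formal solution by
assuming a convergence property. Theorem~\ref{thm:main} answers the
question over the positive reals: convergence holds automatically, and
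there are no solutions other than the $q$--characters.

In type $A$, a positive solution is a disconjugate difference operator
and a positive point is a factorization into first order operators.
There Theorem~\ref{thm:main} is a discrete form of Trench's canonical
factorization \cite{Tr}; see \cite{Ha} for disconjugate difference
equations. For general $\g$ we start from an expression of
$q$--characters as generalized minors. Such expressions are not new:
they come from the Miura transformation \cite{FR}, and are established
in various forms in \cite{FL,Ze,GM}. We include a short proof of the
one we need. Truncated $q$--characters are borrowed from \cite{HL},
and infinite products of Chevalley generators were studied for loop
groups in \cite{LP}. What we add is the analysis of the limit flags of
these products, which leads to the two classification theorems.

The scope of the paper is more modest than that of \cite{Na}. We do
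not treat the $t$--analog of the $T$-system. Nor do we settle the
principal open problem in this area, the conjecture that all real
simple modules are cluster monomials (see \cite{Sa} for the acyclic
case).

\section{Review on $q$--characters and generalized minors}

Write $\qch(W_j[a,b])=m_j[a,b]\,Q_j[a,b]$. The following facts are all
that we need about $q$--characters, in addition to the nonnegativity
of their coefficients.

\begin{enumerate}
\item[(Q1)] $Q_j[a,b]$ is a polynomial in the algebraically
independent variables $X_k=A_k^{-1}$, with constant term $1$
\cite{FM}.
\item[(Q2)] For fixed $a$, the lowest degree occurring in
$Q_j[a,b]-Q_j[a+1,b]$ tends to infinity with $b$
(\cite[\S3]{Na}, \cite[\S5]{He}).
\item[(Q3)] Each $Y_k^{-1}$ is the lowest monomial of a fundamental
module of $\cC$ \cite[\S6]{FM}.
\end{enumerate}
After division by highest monomials, \eqref{eq:T} becomes
\begin{multline}\label{eq:nT}
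   Q_i[a,b-1]\,Q_i[a+1,b]-Q_i[a,b]\,Q_i[a+1,b-1]\\
   =\prod_{a\le k<b,\ i_k=i}X_k\cdot\prod_{j\sim i}Q_j[a,b].
\end{multline}

Let $B^\pm$ be opposite Borel subgroups of $G$ with unipotent radicals
$U^\pm$. Let $e_j,f_j$ be Chevalley generators and put
$x_j(s)=\exp(se_j)$. Let $V_j$ be the representation with highest
weight the fundamental weight $\varpi_j$. Since $G$ is simply-laced,
all $e_l$ and $f_l$ have nonnegative matrices in the canonical basis
of $V_j$ \cite[22.1.7]{Lu1}. Inequalities between vectors refer to
coordinates in this basis. Let $v_j^+$ and $v_j^-$ be its highest and
lowest elements. For $v\in V_j$ let $\tp v$ be the coefficient of
$v_j^+$, and put
\[
   \Delta_j(g)=\tp{gv_j^-}.
\]
Weight considerations give
\begin{equation}\label{eq:top}
   \tp{x_l(s)v}=\tp v+\delta_{lj}\,s\,\tp{e_jv}\qquad(v\in V_j).
\end{equation}
Define $j^*$ by $w_0\varpi_j=-\varpi_{j^*}$. By \eqref{eq:word} we
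have $i_{k+N}=i_k^*$. We recall three standard properties.

\begin{enumerate}
\item[(M1)] $\Delta_j(x_l(s)g)=\Delta_j(g)$ for $l\ne j$, and
$\Delta_j(gx_l(s))=\Delta_j(g)$ for $l\ne j^*$.
\item[(M2)] For $x=x_i(s)$ and $x'=x_{i^*}(s')$ we have
\[
   \Delta_i(xg)\Delta_i(gx')-\Delta_i(g)\Delta_i(xgx')
   =ss'\prod_{j\sim i}\Delta_j(g).
\]
This is \cite[Theorem 1.17]{FZ} for the pair $(1,w_0s_i)$.
\item[(M3)] Let $(l_1,\dots,l_r)$ be a reduced word for $w$. A nonzero
vector $e_{l_1}^{\nu_1}\cdots e_{l_r}^{\nu_r}v_j^-$ has weight at most
$ww_0\varpi_j$, as it lies in the corresponding Demazure module. If
$w=w_0$, then $\Delta_j(x_{l_1}(\theta_1)\cdots x_{l_N}(\theta_N))$ is
a single monomial. Its exponents are those for which this bound is
attained on every final segment of the word (see \cite{BZ}).
\end{enumerate}

For a sequence $(\theta_k)_{k\in\Z}$ put
\[
   u[a,c]=x_{i_a}(\theta_a)\,x_{i_{a+1}}(\theta_{a+1})\cdots
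   x_{i_c}(\theta_c).
\]

\begin{Proposition}\label{prop:minor}
Under the substitution $X_k=\theta_k/\theta_{k^+}$ we have
\begin{equation}\label{eq:minor}
   Q_j[a,b]=\frac{\Delta_j(u[a,b+N])}{\Delta_j(u[b+1,b+N])}.
\end{equation}
This polynomial involves only those $X_k$ with $k^+\le b+N$. If $k$ is
the largest element of $[a,b]$ with $i_k=j$, then $X_k$ divides
$Q_j[a,b]-1$.
\end{Proposition}

\begin{proof}
Denote the right hand side by $F_j[a,b]$. By (M1), it depends only on
$\{k\in[a,b]\mid i_k=j\}$ and is $1$ if this set is empty.

Let $\theta^\nu$ be a monomial of the numerator, and let $\theta^\mu$
be the monomial in the denominator. For each node $l$, the sum of
$\nu_k-\mu_k$ over all $k$ with $i_k=l$ vanishes. Hence
$\theta^{\nu-\mu}=\prod_kX_k^{d_k}$, where
\[
   d_k=\sum_{k'\le k,\ i_{k'}=i_k}(\nu_{k'}-\mu_{k'})
      =\sum_{k'>k,\ i_{k'}=i_k}(\mu_{k'}-\nu_{k'}).
\]
The first expression shows that $d_k\ge0$ for $k\le b$. The second
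shows that $d_k\ge0$ for $k>b$, by (M3), and that $d_k=0$ if
$k^+>b+N$. If $\nu\ne\mu$, the least $k_0$ with $\nu_{k_0}>0$
satisfies $k_0\le b$ by (M3), and $i_{k_0}=j$ by \eqref{eq:top}. Then
$d_k\ge1$ for all $k\in[k_0,b]$ with $i_k=j$. Thus $F$ satisfies (Q1),
(Q2) and the last two assertions of the proposition.

Let $a\le b$ with $i_a=i_b=i$. Applying (M2) to $g=u[a+1,b+N-1]$, we
get
\begin{multline*}
   \Delta_i(u[a,b+N-1])\,\Delta_i(u[a+1,b+N])
   -\Delta_i(g)\,\Delta_i(u[a,b+N])\\
   =\theta_a\theta_{b+N}\prod_{j\sim i}\Delta_j(g).
\end{multline*}
For $a=b$ we have $\Delta_i(g)=0$ by (M3). Divide the identity for
$a<b$ by the one for $a=b$, and use (M1). The result is \eqref{eq:nT}
for $F$, since the product of the $X_k$ there is $\theta_a/\theta_b$.

Suppose $F\ne Q$. Let $d\ge1$ be the least degree in which the two
families differ, and let $h_j[a,b]$ be the degree $d$ part of
$F_j[a,b]-Q_j[a,b]$. The right hand side of \eqref{eq:nT} does not
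contribute to the difference in degree $d$. Therefore, for $i=i_a$,
the expression $h_i[a,b]-h_i[a+1,b]$ is independent of $b\ge a$. By
(Q2) it is zero. So $h_j[a,b]=h_j[b+1,b]=0$ for all $j,a,b$, a
contradiction.
\end{proof}

Given a positive point $Y$, define $z_j(k)>0$ for $j\in I$, $k\in\Z$
by
\[
   z_j(0)=1,\qquad
   \frac{z_j(k)}{z_j(k-1)}=
   \begin{cases}Y_k&\text{if $j=i_k$},\\ 1&\text{otherwise}.\end{cases}
\]
Thus $m_j[a,b]=z_j(b)/z_j(a-1)$. Next define $\theta_k>0$ and
$g_k\in U^+$ for $k\in\Z$ by
\begin{equation}\label{eq:theta}
   \theta_k=\frac{z_{i_k}(k-1)\,z_{i_k}(k)}{\prod_{j\sim i_k}z_j(k)},
   \qquad g_0=1,\qquad g_k=g_{k-1}\,x_{i_k}(\theta_k).
\end{equation}
Then $\theta_{k^+}/\theta_k=A_k$ and $u[a,c]=g_{a-1}^{-1}g_c$.
Conditions \eqref{eq:dom} and \eqref{eq:back} say respectively that
\[
   \sum_{k>0,\ i_k=j}\theta_k=\infty,\qquad
   \sum_{k\le0,\ i_k=j}\theta_k=\infty
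   \qquad\text{for all $j\in I$}.
\]

\begin{Example}
(1) Let $\g=\mathfrak{sl}_2$. Then $N=1$,
$\qch(W[a,a])=Y_a+Y_{a+1}^{-1}$, and
$Q[a,b]=(\theta_a+\dots+\theta_{b+1})/\theta_{b+1}$. The limit
\eqref{eq:y} is the continued fraction obtained by iterating
$y_a=T[a,a]-1/y_{a+1}$. The set $\cY(T)$ is a point or a closed
interval.

(2) Let $\g$ be of type $ADE$. The solutions independent of the
spectral parameter are the solutions of the $Q$-system. For them
\eqref{eq:y} gives $y_{k^+}=y_k$, so $y$ is a point of the maximal
torus, and \eqref{eq:dom} reads $e^{\alpha_i}(y)\ge1$ for all $i$.
Thus the positive solutions of the $Q$-system are parametrized by the
closed dominant chamber. This explains our terminology.
\end{Example}

\section{A study of limit flags}

Fix a positive point $Y$. We regard the real flag variety as the set
of Borel subgroups, and write $g\cdot B=gBg^{-1}$. A Borel subgroup
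fixes a unique line in each $V_j$. It is of the form $n\cdot B^+$ with
$n\in U^-$ if and only if $\tp{\ }$ is nonzero on all these lines, and
then $n$ is unique. For $n\in U^-$ put
\[
   \tau_j^n(k)=\tp{g_k^{-1}nv_j^+}.
\]
We have $\tau^n_j(0)=1$, and $\tau^n_j(k)=\tau^n_j(k-1)$ unless
$j=i_k$. For $n=1$ all these numbers are equal to $1$.

\begin{Lemma}\label{lem:limit}
Every limit point of $g_c\cdot B^-$ as $c\to+\infty$ is of the form
$n\cdot B^+$ with $n\in U^-$, and has the following properties.

\textup{(1)} For all $j,k$ we have $\tau_j^n(k-1)\ge\tau^n_j(k)>0$,
and
\[
   \tau^n_j(k)=\lim\frac{\Delta_j(u[k+1,c])}{\Delta_j(u[1,c])}
\]
along the subsequence defining the limit point.

\textup{(2)} If $Y$ is dominant, then $n=1$.

\textup{(3)} If $\sum_{k>0,\ i_k=j}\theta_k<\infty$, then
$\tau^n_j(k-1)>\tau^n_j(k)$ whenever $i_k=j$. In particular $n\ne1$.
\end{Lemma}

\begin{proof}
(1) Fix $j$. The vectors $g_cv_j^-$ $(c\ge 0)$ are nonnegative and
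their lines converge along the subsequence. After rescaling they
therefore converge to a nonzero vector $\psi\ge0$. For every $k\in\Z$,
the vector $\psi_k=g_k^{-1}\psi$ is the limit of the vectors
$u[k+1,c]v_j^-$ rescaled by the same factors. Hence $\psi_k\ge0$, and
\begin{equation}\label{eq:step}
   \psi_{k-1}=x_{i_k}(\theta_k)\psi_k\ \ge\
   \psi_k+\theta_ke_{i_k}\psi_k .
\end{equation}
Each basis vector $v$ of $V_j$ is sent to a positive multiple of
$v_j^+$ by some monomial in the $e_l$. Every node occurs in every $N$
consecutive letters of our word. So for large $c$ we have
$\tp{u[k+1,c]v}>0$ for all basis vectors $v$. Since
$\psi_k=u[k+1,c]\psi_c$ and $\psi_c\neq 0$, it follows that
$\tp{\psi_k}>0$.

Taking $k=0$ and all $j$, we see that the limit point is $n\cdot B^+$,
with $nv_j^+=\psi/\tp\psi$. Thus $\tau^n_j(k)=\tp{\psi_k}/\tp\psi$,
which proves (1).

(2) Grade $V_j$ by the height of weights, and let $\psi^\flat$ be the
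nonzero component of $\psi$ of least height. As $g_k\in U^+$, it is
also a homogeneous component of every $\psi_k$, so
$\psi_k\ge\psi^\flat$. Summing \eqref{eq:step} gives
\[
   \psi\ \ge\ \sum_{k=1}^c\theta_k\,e_{i_k}\psi^\flat
   \qquad\text{for all $c>0$}.
\]
Dominance now forces $e_l\psi^\flat=0$ for all $l$. Hence $\psi^\flat$
is a multiple of $v_j^+$, and so $\psi=\psi^\flat$. This holds for
every $j$, so the limit point is $B^+$.

(3) Let $S=\sum_{l>k,\ i_l=j}\theta_l$, and put
$\xi_l=u[l+1,c]v_j^-$. These vectors decrease as $l$ increases, and
$\tp{\xi_c}=0$. By \eqref{eq:top},
\[
   \tp{\xi_k}=\sum_{k<l\le c,\ i_l=j}\theta_l\tp{e_j\xi_l}
   \le S\,\tp{e_j\xi_k}.
\]
In the limit we get $\tp{e_j\psi_k}\ge\tp{\psi_k}/S>0$. Applying
\eqref{eq:top} once more gives $\tp{\psi_{k-1}}>\tp{\psi_k}$.
\end{proof}

Replacing $B^+$ by another flag produces a new positive point, in the
following way.

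\begin{Lemma}\label{lem:dress}
Let $J\subset\Z$ be an interval containing $0$, and let $n\in U^-$
satisfy $\tau^n_j(k)>0$ for all $j\in I$, $k\in J$. Put
$z'_j(k)=z_j(k)/\tau^n_j(k)$, and define $\theta'$, $g'$ on $J$ from
$z'$ by \eqref{eq:theta}.

\textup{(1)} We have $g'_k\in n^{-1}g_kB^-$ for $k\in J$.

\textup{(2)} Suppose $J=\Z$, and let $Y^n$ be the positive point
corresponding to $z'$, that is,
\[
   Y^n_k=Y_k\,\tau^n_{i_k}(k-1)/\tau^n_{i_k}(k).
\]
Then $Y^n$ and $Y$ give the same solution of the $T$-system. Moreover
$(Y^n)^{n^{-1}}$ is defined and is equal to $Y$.
\end{Lemma}

\begin{proof}
We drop the superscript from $\tau^n$. The $\tau_j(k)$ are the
principal minors of $g_k^{-1}n$. As they are nonzero, there is a Gauss
decomposition $g_k^{-1}n=\beta_k\gamma_k^{-1}$ with $\beta_k\in B^-$
and $\gamma_k\in U^+$. The character $\varpi_j$ of $B^-$ takes the
value $\tau_j(k)$ at $\beta_k$, and $\gamma_0=1$.

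(1) Put $i=i_k$. The element
\[
   \gamma_{k-1}^{-1}\gamma_k=\beta_{k-1}^{-1}\,x_i(\theta_k)\,\beta_k
\]
lies both in $U^+$ and in the minimal parabolic subgroup of type $i$
containing $B^-$. So it equals $x_i(s)$ for some $s$. Apply it to
$f_iv_i^+$, whose weight is $-\varpi_i+\sum_{j\sim i}\varpi_j$, and
take the coefficient of $v_i^+$. We find
\[
   s=\theta_k\,
   \frac{\prod_{j\sim i}\tau_j(k)}{\tau_i(k-1)\,\tau_i(k)}=\theta'_k .
\]
Hence $g'_k=\gamma_k=n^{-1}g_k\beta_k$.

(2) We have $u'[a,c]=\beta_{a-1}^{-1}u[a,c]\beta_c$. Thus the ratio
\eqref{eq:minor} gets multiplied by $\tau_j(b)/\tau_j(a-1)$, while
$m_j[a,b]$ gets divided by the same number. Finally
$(g'_k)^{-1}n^{-1}=\beta_k^{-1}g_k^{-1}$ has principal minors
$\tau_j(k)^{-1}$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
For $k\le c$ put
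\[
   y^c_k=T_{i_k}[k,c]/T_{i_k}[k+1,c].
\]
By \eqref{eq:T}, this is a nonincreasing function of $c$. So the limit
$y_k\ge0$ exists.

Fix $c$. For $b\le c$, let $Q^c_j[a,b]$ be obtained from $Q_j[a,b]$ by
setting $X_k=0$ whenever $k^+>c$. Then $m_j[a,b]\,Q^c_j[a,b]$ is a
Laurent polynomial in the $Y_k$ with $k\le c$. Let $T^c_j[a,b]>0$ be
its value at $y^c$. The variables $X_k$ displayed in \eqref{eq:nT} are
not set to zero when $b\le c$. Hence $T^c$ satisfies \eqref{eq:T} in
this range.

We claim that $T^c_j[a,b]=T_j[a,b]$ for all $b\le c$. By
Proposition~\ref{prop:minor} we have $Q^c_j[a,c]=1$. So the claim
holds for $b=c$, by telescoping. Assume it for $b$. If $j\ne i_b$,
then $T_j[a,b-1]=T_j[a,b]$, and likewise for $T^c$. If $j=i_b=i_a$ and
$a<b$, then \eqref{eq:T} expresses $T_j[a,b-1]$ through $T_j[a+1,b-1]$
and values with right endpoint $b$, and the same formula holds for
$T^c$. Descending induction on $a$ gives the claim for $b-1$.

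For $c\ge b+N$ the truncation has no effect, again by
Proposition~\ref{prop:minor}. Therefore
\begin{equation}\label{eq:finite}
   T_j[a,b]=\qch(W_j[a,b])(y^c)\qquad(c\ge b+N).
\end{equation}
Given $k$, choose by (Q3) an integer $l$ such that $Y_k^{-1}$ occurs
in the $q$--character of $W_{i_l}[l,l]$. Then \eqref{eq:finite} shows
that $y_k^c\ge1/T_{i_l}[l,l]$ for large $c$. Thus $y_k>0$, and we may
let $c\to\infty$ in \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Form the sequence $g_c$ from $Y$. The flag variety is compact, so
$g_c\cdot B^-$ has a limit point $n\cdot B^+$. Put $i=i_a$. By
Proposition~\ref{prop:minor} and Lemma~\ref{lem:limit}(1),
\begin{equation}\label{eq:yY}
   y_a=Y_a\lim_{c\to\infty}
   \frac{\Delta_i(u[a,c])}{\Delta_i(u[a+1,c])}
   =Y_a\,\frac{\tau^n_i(a-1)}{\tau^n_i(a)}\ \ge\ Y_a .
\end{equation}
By Lemma~\ref{lem:limit}(2),(3), equality holds for all $a$ exactly
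when $Y$ is dominant. Taking $Y=y$, as we may by (1), we see that $y$
is dominant. The final assertion of the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Thoma}]
The trivial module is a composition factor of $W\otimes W^*$. So (a)
gives $\varphi(W)\varphi(W^*)\ge1$, which implies (b). Under (b), the
numbers $\varphi(W_j[a,b])$ form a positive solution. By
Theorem~\ref{thm:main} they are the values of the $q$--characters at a
unique dominant point. These modules generate $\bfR$, so (c) holds.
Finally (c) implies (a), because $q$--characters of modules have
nonnegative coefficients.
\end{proof}

\section{Proof of Theorem~\ref{thm:fiber}}

Let $U^+_{\ge0}$ and $U^-_{\ge0}$ be the monoids generated by the
elements $\exp(se_j)$ and $\exp(sf_j)$ respectively, with $s\ge0$. Let
$U^\pm_{>0}$ be the sets of products with positive parameters along a
reduced word for $w_0$. We use the following results of Lusztig
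\cite[\S\S2, 4, 8]{Lu2}.

\begin{enumerate}
\item[(L1)] $U^\pm_{>0}$ is independent of the reduced word. It is
open in $U^\pm$ and connected, its closure is $U^\pm_{\ge0}$, and it
is a two-sided ideal of that monoid.
\item[(L2)] Every element of $U^\pm_{\ge0}$ is a product of at most
$N$ generators. In particular the abelianization map
$U^\pm_{\ge0}\to\R_{\ge0}^I$, which adds up the parameters at each
node, is proper.
\item[(L3)] $\{u\cdot B^-\mid u\in U^+_{>0}\}
=\{u\cdot B^+\mid u\in U^-_{>0}\}$.
\end{enumerate}

Let $T$ be a positive solution. From now on $\theta_k$, $g_k$ and
$\tau^n$ are formed from its dominant point $y$. By (L3), for $c\ge N$
we can write $g_c\cdot B^-=r_c\cdot B^+$ with $r_c\in U^-_{>0}$.

\begin{Lemma}\label{lem:window}
Let $c\ge N$ and $n\in U^-$. Then $\tau^n_j(k)>0$ for all $j\in I$ and
$0\le k\le c$ if and only if $n^{-1}r_c\in U^-_{>0}$.
\end{Lemma}

\begin{proof}
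Let $\mathcal O$ be the set of $n$ satisfying the first condition, and
$\mathcal D$ the set of those satisfying the second. For
$n\in\mathcal O$, Lemma~\ref{lem:dress}(1) gives
\begin{equation}\label{eq:gc}
   n^{-1}r_c\cdot B^+=n^{-1}g_c\cdot B^-=g'_c\cdot B^-,
\end{equation}
where $g'_c\in U^+_{>0}$. So $\mathcal O\subset\mathcal D$ by (L3).
The set $\mathcal O$ is open and contains $1$, and $\mathcal D$ is
connected. It remains to show that $\mathcal O$ is closed in
$\mathcal D$.

By (L3), equation \eqref{eq:gc} defines $g'_c\in U^+$ as a continuous
function of $n$ on all of $\mathcal D$. Consider a sequence in
$\mathcal O$ converging to $n\in\mathcal D$. Along it $g'_c$ is
bounded. The positive numbers $\theta'_1,\dots,\theta'_c$ are then
bounded too, since their sums at each node give the abelianization of
$g'_c$. After passing to a subsequence, each $g'_k$ with $0\le k\le c$
converges in $U^+$. By Lemma~\ref{lem:dress}(1) we get
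$g_k^{-1}n\in B^-U^+$ in the limit. Hence $\tau^n_j(k)\ne0$, and it is
positive by continuity.
\end{proof}

These statements have counterparts for negative indices. Let $\iota$
be the automorphism of $G$ which fixes the maximal torus and changes
the signs of all $e_j$ and $f_j$. It preserves $B^\pm$ and principal
minors, and it maps $U^\pm_{>0}$ onto $(U^\pm_{>0})^{-1}$. The
sequence $\iota(g_{-k})$ is built from the reversed word $(i_{1-k})$,
which again satisfies \eqref{eq:word}, and from the positive numbers
$z_j(-k)$. So Lemmas~\ref{lem:limit} and~\ref{lem:window} apply to it,
and give the following.

\begin{enumerate}
\item[(B1)] For $a\le-N$ we have $g_a\cdot B^-=r_a\cdot B^+$ with
$r_a\in U^-$. We have $\tau^n_j(k)>0$ for all $j$ and $a\le k\le0$ if
and only if $r_a^{-1}n\in U^-_{>0}$.
\item[(B2)] Any limit point of $g_a\cdot B^-$ as $a\to-\infty$ is of
the form $r\cdot B^+$, with $r\in U^-$ and $\tau^r_j(k)>0$ for all
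$j,k$. We have $r=1$ if and only if \eqref{eq:back} holds.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Put
\[
   \cF=\{n\in U^-\mid \tau^n_j(k)>0
   \text{ for all $j\in I$, $k\in\Z$}\},
\]
and choose $r\in\cF$ as in (B2). We first show that
\begin{equation}\label{eq:F}
   \cF=\{n\in U^-\mid r^{-1}n\in U^-_{\ge0},\ \ n^{-1}\in U^-_{\ge0}\}.
\end{equation}
By Lemma~\ref{lem:window} and (B1), $n$ belongs to $\cF$ if and only
if $n^{-1}r_c$ and $r_a^{-1}n$ lie in $U^-_{>0}$ for all $c\ge N$ and
$a\le-N$. We have $r_c\to1$ by Lemma~\ref{lem:limit}(2), and
$r_a\to r$ along a subsequence. This proves the inclusion $\subset$.
Conversely, let $n$ belong to the right hand side. Both $r_c$ and
$r_a^{-1}r$ lie in $U^-_{>0}$. By (L1), so do $n^{-1}r_c$ and
$r_a^{-1}n=(r_a^{-1}r)(r^{-1}n)$. Thus $n\in\cF$.

Set $p=r^{-1}$. It lies in $U^-_{\ge0}$ because $r\in\cF$. It is
independent of the choice of the limit point: for a second choice
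$r'$, both $r^{-1}r'$ and its inverse lie in $U^-_{\ge0}$ by
\eqref{eq:F}, so $r'=r$. The map $n\mapsto(pn,n^{-1})$ identifies
$\cF$ with the space of factorizations of $p$, which is compact by
(L2).

By Lemma~\ref{lem:dress}(2), $n\mapsto y^n$ is a continuous map
$\cF\to\cY(T)$. To see that it is surjective, take $Y\in\cY(T)$. By
\eqref{eq:yY} we have $y=Y^{n}$ for some $n$, and hence
$Y=y^{n^{-1}}$. To see that it is injective, suppose that
$y^{n_1}=y^{n_2}$. By Lemma~\ref{lem:dress}(1) with $k=N$, the element
$n_2n_1^{-1}\in U^-$ lies in $g_N\cdot B^-=r_N\cdot B^+$. This Borel
subgroup meets $U^-$ trivially, so $n_1=n_2$. As $\cF$ is compact, the
map is a homeomorphism.

The space of factorizations contains $(1,p)$ and $(p,1)$, and it is a
single point if $p=1$. Together with (B2), this proves assertion (2).

It remains to realize a given $p\in U^-_{\ge0}$. Start with the point
$Y_k=1$ $(k\in\Z)$. Then all $\theta_k$ are equal to $1$, so
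$g_a\cdot B^-\to B^+$ as $a\to-\infty$, by (B2). For $k\le0$ we have
\[
   \tau^p_j(k)=\tp{u[k+1,0]\,p\,v_j^+}\ge1 .
\]
Apply Lemma~\ref{lem:dress} with $n=p$ and $J=\Z_{\le0}$, and extend
$z'$ by putting $z'_j(k)=1$ for $k>0$. The resulting positive point is
dominant, since $\theta'_k=1$ for $k>0$. Moreover
\[
   g'_a\cdot B^-=p^{-1}g_a\cdot B^-\longrightarrow p^{-1}\cdot B^+
   \qquad(a\to-\infty).
\]
Hence the element attached to its solution of the $T$-system is $p$.
\end{proof}

\end{document}
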